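\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\title{The masses in a stable relative equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Moeckel conjectured that a linearly stable relative equilibrium of the planar Newtonian $N$-body problem has a dominant mass. We obtain restrictions on the masses which hold for every $N$ and every configuration. In a spectrally stable relative equilibrium of total mass $M$, the largest mass exceeds $M/(10\log 27N)^4$, and the sum of the cube roots of the masses is at most $M^{1/3}$ times a fixed power of $\log 27N$. Half of the masses are $O(M/N^3)$, so the condition found by Maxwell for his ring is, up to a constant factor, necessary for any relative equilibrium. The conjecture follows whenever the second largest mass is less than $cN^2$ times the median mass. For local minima of the potential, we prove that one body carries a fraction of $M$ which does not depend on $N$.
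\end{abstract}

\bigskip

\centerline{\bf 1. Introduction}

The known linearly stable relative equilibria of $N\geq 3$ gravitating bodies all look like a planet surrounded by light satellites. Moeckel [Moe] conjectured that this is a rule. His conjecture is among the reasons given by Albouy and Fu [AlF] for classifying the equilibria of co-orbital satellites: if it is true, there is no other place to look for stable relative equilibria. It became Problem 15 in the list [ACS], where a mass is called {\sl dominant} if it is at least ten times the sum of the other masses.

Here is what is known. For three bodies the conjecture follows from the condition of Gascheau [Gas] and the instability of the collinear solutions. For four bodies it is proved, with the optimal constant and with the help of interval arithmetic, in a recent preprint by Hu and Wu [HuW]. Roberts [Rob] proved that $N\geq 24306$ equal masses have no stable relative equilibrium. Hu and Sun [HuS] gave an obstruction valid for all $N$, but it concerns the Morse index and not the masses.

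Most of the other works assume that the planet is there. They study the limit where the satellites are infinitesimal ([SaY], [Moe], [CLN], [AlF]), or a given symmetric configuration. The main example is the ring of Maxwell [Max], made of $n$ satellites of mass $m$ at the vertices of a regular polygon. For $n\geq 7$ it is stable when the mass of the planet exceeds a threshold, which is approximately $0.435\,n^3m$ for large $n$ (see [Rob2]).

We make no assumption on the masses or on the shape. The gravitational constant is 1, the masses are $m_1\geq m_2\geq\cdots\geq m_N>0$, with $N\geq3$, their sum is $M$, and the angular velocity is $\omega$. We call a relative equilibrium {\sl stable} if all the exponents of the planar linearized equations, written in the rotating frame, are purely imaginary. This is spectral stability, which is implied by linear stability. The moduli of the exponents are then called the {\sl frequencies}. An {\sl absolute} constant depends neither on $N$, nor on the masses, nor on the configuration.

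{\bf Theorem 1.} In any stable relative equilibrium,
$$m_1>\frac{M}{(10\log 27N)^4}.$$

{\bf Theorem 2.} There is an absolute constant $\gamma$ such that, in any stable relative equilibrium and for $k=1,\dots,N$,
$$m_k^{1/3}+m_{k+1}^{1/3}+\cdots+m_N^{1/3}\leq M^{1/3}\log^\gamma\frac{27N}{k}.$$
Furthermore, some closed polygon of length at most $(M/\omega^2)^{1/3}\log^\gamma(27N/k)$ passes through all the bodies, with fewer than $k$ exceptions.

{\bf Corollary.} In any stable relative equilibrium, $m_k\leq 8Mk^{-3}\log^{3\gamma}(54N/k)$ for every $k$. There is an absolute constant $c>0$ such that Moeckel's conjecture is true for all the masses satisfying
$$m_2\leq cN^2m_{\lceil N/2\rceil}\qquad\hbox{or}\qquad m_2\leq cM\log^{-3\gamma/2}(27N).$$

When $k$ is proportional to $N$ the logarithms are bounded. Thus the median mass is $O(M/N^3)$, and Maxwell's ring shows that this order is optimal. If $m_2,\dots,m_N$ are equal, or have bounded ratios, then stability forces $M-m_1=O(M/N^2)$, whatever the configuration. Theorem 2 also says that a stable configuration is essentially one-dimensional. For comparison, a polygon through $N$ points spread evenly over the unit disc has length at least of order $\sqrt N$.

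Our last result removes the logarithm from Theorem 1 in a class which contains the local minima of the potential. These minima are the subject of a second question of Moeckel, Problem 16 in [ACS].

{\bf Theorem 3.} There is an absolute constant $c_0>0$ such that $m_1\geq c_0M$ in any stable relative equilibrium whose configuration is a local minimum of the Newtonian potential at fixed moment of inertia. Likewise, for every $\Omega\geq1$ there is a constant $c(\Omega)>0$ such that $m_1\geq c(\Omega)M$ in any stable relative equilibrium whose frequencies are at most $\Omega\omega$.

We do not prove the conjecture in full. What is left is the case where at least two masses exceed $cM\log^{-3\gamma/2}(27N)$, and our estimates are informative only for large $N$. The constant $\gamma$ is effective but large, while the constants in Theorem 3 come from a compactness argument. For arbitrary masses and large $N$, however, we know of no earlier lower bound on $m_1/M$ of a higher order than the trivial $1/N$.

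Stability is used through one inequality, proved in Section 2, which bounds the tidal fields felt by the bodies. It extends the trace argument of [Rob], and may be seen as a discrete form of the local instability of cold discs [Too]. The rest of the paper is about central configurations. In Section 3 we show that the bodies feeling a moderate tidal field lie on a short curve. In Section 4 we show that local minima with small masses converge to the Maclaurin disc, and that the tidal field then becomes large at every body.

\bigskip
\centerline{\bf 2. Study of a trace}

We choose units such that $M=\omega=1$. The positions $x_i\in\R^2$ in the rotating frame form a central configuration, by which we always mean a solution of
\begin{equation}\label{cc}
x_i=\sum_{j\neq i}m_j\frac{x_i-x_j}{r_{ij}^3},\qquad r_{ij}=|x_i-x_j|,\qquad \sum_i m_i=1.
\end{equation}
Set $U=\sum_{i<j}m_im_j/r_{ij}$ and $I=\sum m_i|x_i|^2$. Equations (\ref{cc}) give $\sum m_ix_i=0$ and $U=I$. We measure the tidal field at the body $i$ by
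$$a_i=\sum_{j\neq i}\frac{m_j}{r_{ij}^3}.$$
By (\ref{cc}) and H\"older's inequality,
\begin{equation}\label{size}
|x_i|\leq a_i^{2/3}.
\end{equation}

We endow $(\R^2)^N$ with the scalar product $\sum m_iv_i\cdot w_i$, and we call $J$ the rotation of every component by $\pi/2$. The linearized equation is $\ddot w+2J\dot w=Aw$, where the symmetric operator $A$ is the Hessian of $U+I/2$. With $e_{ij}=(x_i-x_j)/r_{ij}$,
\begin{equation}\label{hess}
\langle Aw,w\rangle=\sum_i m_i|w_i|^2+\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\Bigl(3\bigl(e_{ij}\cdot(w_i-w_j)\bigr)^2-|w_i-w_j|^2\Bigr).
\end{equation}
The $i$-th diagonal $2\times2$ block of $A$ has trace $2+a_i$. The exponents are the $4N$ roots of $\det(\lambda^2+2\lambda J-A)$. Those due to the translations and to the homographic motions are $0$ and $\pm i$, so it does not matter whether the system is reduced or not.

In a stable relative equilibrium the sum of the squares of the exponents is nonpositive, which gives $\sum a_i\leq 2N$. This is the idea used in [Rob]. It says little about the heavy bodies if there are many light ones. We replace the square by an exponential.

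{\bf Proposition 1.} In a stable relative equilibrium,
$$\sum_{i=1}^N\exp\sqrt{a_i/8}\leq 27N.$$
Consequently, for $k=1,\dots,N$, fewer than $k$ bodies satisfy $a_i>8\log^2(27N/k)$.

{\sl Proof.} Let $P=|A|^{1/2}$ and $Q=\operatorname{sgn}(A)|A|^{1/2}$, so that $QP=A$, and let
$$T=\begin{pmatrix}0&P\\ Q&0\end{pmatrix},\qquad W=\begin{pmatrix}0&0\\ 0&-2J\end{pmatrix}.$$
The characteristic polynomial of $T\pm W$ is $\det(\lambda^2\pm2\lambda J-A)$. By transposition it does not depend on the sign. Stability thus gives
\begin{equation}\label{up}
\tr e^{(T\pm W)/2}\leq 4N.
\end{equation}

The operator $T$ is an orthogonal sum of $2N$ blocks of size two, one for each eigenvalue $h$ of $A$. If $h\geq0$ the block is symmetric with eigenvalues $\pm\sqrt h$. If $h<0$ it is antisymmetric. So the singular values of $e^{\tau T}$ are the numbers $\exp(\pm\tau\sqrt{h_+})$, where $h_+=\max(h,0)$. We set
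$$\varphi(h)=2\cosh\bigl(\sqrt{h_+}/2\bigr),\qquad Z=\tr\varphi(A).$$
Each block contributes at least $\varphi(h)-4$ to the trace of $e^{T/2}$, so $\tr e^{T/2}\geq Z-8N$.

Iterating the formula of variation of constants, we get
$$e^{(T\pm W)/2}=\sum_{n\geq0}(\pm1)^n\int e^{\tau_0T}We^{\tau_1T}\cdots We^{\tau_nT}\,d\tau_1\cdots d\tau_n,$$
where the integral is over the simplex $\tau_j>0$, $\tau_0+\cdots+\tau_n=1/2$, of volume $2^{-n}/n!$. The Schatten norm of $e^{\tau_jT}$ with exponent $1/(2\tau_j)$ is $Z^{2\tau_j}$, and the operator norm of $W$ is 2. By H\"older's inequality for Schatten norms ([Sim], Chapter 2), the trace of the integrand is at most $2^nZ$ in modulus. We average over the two signs, which cancels the odd terms, and compare with (\ref{up}):
$$4N\geq Z-8N-(\cosh 1-1)Z.$$
Hence $Z\leq 12N/(2-\cosh1)<27N$.

For each $i$ there is a unit vector $w^i$, displacing only the body $i$, such that $\langle Aw^i,w^i\rangle\geq a_i/2$. These vectors are orthonormal. The function $\varphi$ is convex and nondecreasing, being a power series in $h_+$ with positive coefficients. By Jensen's inequality,
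$$\sum_i\exp\sqrt{a_i/8}\leq\sum_i\varphi(a_i/2)\leq\sum_i\langle\varphi(A)w^i,w^i\rangle\leq Z.\quad\Box$$

{\sl Remark.} A logarithm of the dimension also appears in Kahan's comparison of the Hermitian and anti-Hermitian parts of a matrix with real spectrum [Kah], and there it cannot be removed. We do not know if $\max a_i$ is bounded on the set of all the stable relative equilibria.

{\bf Proposition 2.} If a central configuration satisfies $\sum m_ia_i\leq K$, with $K\geq2$, then $\sum m_i^2>1/(128K^2)$.

{\sl Proof.} Let $\mu=\sum m_i^2$. The function of $\ell>0$
$$p(\ell)=\frac1{\ell^2}\sum_{j,k}m_jm_ke^{-r_{jk}^2/\ell^2}=\frac1{4\pi}\int_{\R^2}\Bigl|\sum_j m_je^{i\xi\cdot x_j}\Bigr|^2e^{-\ell^2|\xi|^2/4}d\xi$$
is decreasing. We write $p=\mu/\ell^2+p^*$, where $p^*$ collects the terms with $j\neq k$. As $2s^3e^{-s^2}\leq1$, we have $p^*(\ell)\leq K\ell/2$. Set $\ell_0=(2\mu/K)^{1/3}\leq1$ and $b=K\ell_0$. Then $p(\ell)\leq p(\ell_0)\leq b$ for $\ell\geq\ell_0$, and therefore $p^*(\ell)\leq b$ for every $\ell$. We deduce
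$$\sqrt\pi\,U=\int_0^\infty p^*(\ell)\,d\ell\leq\int_0^\infty\min(b,\ell^{-2})\,d\ell=2\sqrt b.$$
On the other hand $\sum_{j,k}m_jm_kr_{jk}^2=2I=2U$, so Jensen's inequality gives
$$b\geq p(1)\geq e^{-2U}\geq e^{-4\sqrt{b/\pi}}.$$
Since $e^{-2/\sqrt\pi}>1/4$, this forces $b>1/4$. But $b^3=2\mu K^2$. $\Box$

{\sl Proof of Theorem 1.} By Proposition 1 with $k=1$, we may take $K=8\log^2(27N)$ in Proposition 2. We conclude with $m_1\geq\sum m_i^2$ and $128\cdot 8^2<10^4$. $\Box$

\bigskip
\centerline{\bf 3. Covering result}

For a finite set $X\subset\R^2$, let $\cL(X)$ be the length of the shortest closed polygon passing through all its points, with $\cL(X)=0$ if $X$ has at most one point. If $X\subset\bigcup X_j$ and $z_j\in X_j$, then, by joining polygons,
\begin{equation}\label{join}
\cL(X)\leq\cL(\{z_j\})+\sum_j\cL(X_j).
\end{equation}
We fix a central configuration, stable or not, and a number $K\geq2$. We set $\cS=\{x_i:a_i\leq K\}$.

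{\bf Proposition 3.} There is an absolute constant $\beta$ such that $\cL(\cS)\leq K^\beta$.

The reason is that the sum of the centrifugal and gravitational fields has a positive divergence in the plane. Where this field is nearly affine, its zeros are close to a line. Where it is not, there is some mass nearby, and the tidal field increases by a definite factor when we pass to a smaller scale. This can happen only $O(\log K)$ times. We organize the argument with stopping times and Lipschitz graphs, a technique borrowed from the theory of rectifiable sets ([Jon], [DaS], [BiJ]), but we need no result from that theory.

We denote by $D(z,R)$ the closed disc with center $z$ and radius $R$, and we define its {\sl level}
$$\alpha(z,R)=2+\sum_{k=1}^N\frac{m_k}{(|z-x_k|+R)^3}.$$

{\sl Property 1.} If $|z'-z|+R'\leq R$, then $\alpha(z',R')\geq\alpha(z,R)$.

{\sl Property 2.} If $D(z,R)$ contains two points $x_i$, $x_j$ of $\cS$, then $\alpha(z,R)\leq3K$.

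Both come from the triangle inequality. For the second one, $|z-x_k|+R\geq\max(r_{ik},r_{jk})$, so $\alpha(z,R)\leq2+a_i+a_j$.

{\bf Lemma 1.} There are absolute constants $\eps\in\,]0,1[$ and $C_0$ with the following property. If $t=\alpha(z,R)\leq3K$, then $\cS\cap D(z,\eps R)$ is covered by finitely many discs $D(z_j,\eps R_j)$, with $z_j\in\cS$, such that, writing $t_j=\alpha(z_j,R_j)$,
$$t_j\geq(1+\eps/2)t,\qquad\sum_jR_j(t/t_j)^5\leq C_0R,\qquad\cL(\{z_j\})\leq C_0R(3K/t)^7.$$

{\sl Proof.} The number $\eps\leq10^{-4}$ will be fixed in the second step. The letter $C$ denotes various absolute constants. Let $B=D(z,\eps R)$. It is enough to cover $\cS\cap B$ by finitely many discs $D(y_j,2s_j)$ such that, writing $\tau_j=\alpha(y_j,3s_j)$,
\begin{equation}\label{goal}
\begin{gathered}
\tau_j\geq(1+\eps/2)t,\qquad\sum_j s_j(t/\tau_j)^5\leq CR,\\
\cL(\{y_j\})+\sum_js_j\leq CR(3K/t)^7.
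\end{gathered}
\end{equation}
Indeed, $\cS\cap D(y_j,2s_j)$ is covered by at most $(5/\eps)^2$ discs $D(z',\eps s_j)$ centered at points of this set. Each $z'$ satisfies $\alpha(z',s_j)\geq\tau_j$ by Property 1, and is reached from $y_j$ by a round trip of length at most $4s_j$.

{\sl First step: a stopping radius.} We call a body {\sl near} if it is in $D(z,R)$, and {\sl far} otherwise. For $x\in\R^2$ we set
$$n(x,s)=\sum_{k\ \rm near}\frac{m_k}{(|x-x_k|+s)^3},\qquad\rho(x)=\inf\{s>0:n(x,s)\leq\eps t\}.$$
The function $\rho$ is 1-Lipschitz, and it is positive at the near bodies. We have
\begin{equation}\label{stop}
n(x,\rho(x))\leq\eps t\quad\hbox{for all }x\in\R^2,
\end{equation}
with equality if $\rho(x)>0$. We claim that
\begin{equation}\label{gain}
\alpha(x,s)\geq(1+\eps/2)t\quad\hbox{if }x\in B\hbox{ and }0<s\leq\min(\rho(x),R/4).
\end{equation}
Indeed $|x-x_k|+s\leq|z-x_k|+R/2$ for every $k$, and for a near body this is at most $\frac34(|z-x_k|+R)$. So $\alpha(x,s)-t\geq(1-27/64)\,n(x,s)\geq\eps t/2$.

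If $\rho(z)\geq R/8$, then by (\ref{gain}) the single disc $D(z,2\eps R)$ satisfies (\ref{goal}). We assume from now on $\rho(z)<R/8$. Then $\rho\leq R/4$ on $B$, and $n(z,R)\leq\eps t$.

{\sl Second step: a graph.} Consider on $B$ the regularized field
$$F(x)=x-\sum_{k=1}^Nm_k\frac{x-x_k}{\max(|x-x_k|,\rho(x))^3}.$$
For a far body the maximum is $|x-x_k|$. Let $F_0$ be the part of $F$ made of $x$ and of the far terms, and let $G$ be its differential at $z$. This is a symmetric matrix, with
$$\tr G=2+\sum_{k\ \rm far}\frac{m_k}{|z-x_k|^3}\geq t-n(z,R)\geq t/2.$$
The sum in this formula is at most $8t$. So on $B$ the differential of $F_0$ differs from $G$ by at most $C\eps R\sum_{\rm far}m_k|z-x_k|^{-4}\leq 8C\eps t$. A near term of $F$ is Lipschitz, and its differential has almost everywhere a norm at most
$$4m_k\max(|x-x_k|,\rho(x))^{-3}\leq32m_k(|x-x_k|+\rho(x))^{-3}.$$
Using (\ref{stop}), we see that $F(x)-G(x-z)$ is $C_1\eps t$-Lipschitz on $B$, where the absolute constant $C_1$ does not depend on $\eps$. We fix $\eps\leq10^{-4}$ such that $C_1\eps\leq1/8$.

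The largest eigenvalue $\kappa$ of $G$ is at least $t/4$. We take orthonormal coordinates $(\xi,\eta)$ centered at $z$, the $\eta$-axis being an eigendirection for $\kappa$. The component of $F$ along this axis is $\kappa(\eta-\psi(\xi,\eta))$, where $\psi$ is $\frac12$-Lipschitz on $B$. We extend $\psi$ to the plane by composing it with the nearest point projection onto $B$. By the contraction principle, the equation $\eta=\psi(\xi,\eta)$ defines the graph $\Gamma$ of a 1-Lipschitz function of $\xi\in\R$. We denote by $\Gamma(\xi)$ its point with abscissa $\xi$, and by $\Gamma_0$ the arc $|\xi|\leq R$, whose length is less than $3R$. The vertical distance from $x\in B$ to $\Gamma$ is at most $2|\eta-\psi(\xi,\eta)|\leq8|F(x)|/t$.

Let $x_i\in\cS\cap B$. Call $\xi_i$ its abscissa and $h_i$ its vertical distance to $\Gamma$, and set $\rho_i=\rho(x_i)>0$. Subtracting (\ref{cc}) from the definition of $F(x_i)$, we get
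\begin{equation}\label{height}
h_i\leq\frac8t\sum_{0<r_{ik}\leq\rho_i}\frac{m_k}{r_{ik}^2}.
\end{equation}

{\sl Third step: a disc around each body.} To each $x_i\in\cS\cap B$ we attach a radius $s_i\leq\rho_i/3$ and a number $\lambda_i$. The disc $D_i=D(x_i,s_i)$ is then contained in $D(z,R)$, and $\tau_i=\alpha(x_i,3s_i)\geq(1+\eps/2)t$ by (\ref{gain}).

{\sl First case.} Here $h_i\leq\rho_i/6$. We take $s_i=\rho_i/3$ and $\lambda_i=1$. The part of $\Gamma_0$ inside $D_i$ has length at least $s_i$.

{\sl Second case.} Here $h_i>\rho_i/6$. For $\rho_i/3\leq r\leq\rho_i$ we have $r^{-2}\leq22\rho_i(r+\rho_i)^{-3}$. By (\ref{stop}), the terms with $r_{ik}>\rho_i/3$ contribute at most $176\eps\rho_i<h_i/2$ to the right-hand side of (\ref{height}). So
\begin{equation}\label{force}
\sum_{0<r_{ik}\leq\rho_i/3}\frac{m_k}{r_{ik}^2}\geq\frac{th_i}{16}.
\end{equation}
Let $M_i(s)=\sum_{0<r_{ik}\leq s}m_k$. One of the numbers $s=2^{-l}\rho_i/3$, $l\geq0$, satisfies $M_i(s)\geq th_i^{1/2}s^{5/2}/400$. Otherwise, summing $4M_i(s)/s^2$ over these numbers and using $\rho_i/3<2h_i$, we would bound the sum in (\ref{force}) by
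$$\frac{\sqrt2\,th_i}{100}\sum_{l\geq0}2^{-l/2}<\frac{th_i}{20}.$$
We take for $s_i$ such a number, and we set $\lambda_i=(h_i/s_i)^{1/2}$. Thus
\begin{equation}\label{dense}
M_i(s_i)\geq\lambda_its_i^3/400.
\end{equation}
Now give to each near body the weight
$$b_k=\frac1t\int_{-R}^R\frac{m_k\,d\xi}{\bigl(|\Gamma(\xi)-x_k|+\rho(\Gamma(\xi))\bigr)^3}.$$
By (\ref{stop}) the sum of all the weights is at most $2\eps R$. If $|\xi-\xi_i|\leq s_i$, then $|\xi|\leq R$ and $|\Gamma(\xi)-x_i|\leq h_i+\sqrt2s_i\leq4h_i$. Hence $\rho(\Gamma(\xi))\leq10h_i$, and $|\Gamma(\xi)-x_k|\leq6h_i$ for $x_k\in D_i$. Together with (\ref{dense}), this gives
\begin{equation}\label{weight}
\sum_{x_k\in D_i}b_k\geq\frac{2s_iM_i(s_i)}{t(16h_i)^3}\geq\frac{s_i}{C\lambda_i^5}.
\end{equation}

In both cases we have
\begin{equation}\label{lam}
h_i\leq s_i\lambda_i^2,\qquad\lambda_i\leq400K/t,\qquad\lambda_i\leq C\tau_i/t.
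\end{equation}
This is clear in the first case. In the second case it follows from (\ref{dense}), since $M_i(s_i)\leq a_is_i^3\leq Ks_i^3$ and $M_i(s_i)\leq(4s_i)^3\tau_i$.

{\sl Fourth step: selection.} We go through the discs $D_i$ by decreasing radius, and we keep a disc if it does not meet those already kept. Let $j$ run over the indices of the kept discs. These discs are disjoint, and the discs $D(x_j,2s_j)$ cover $\cS\cap B$. Using the length of $\Gamma_0$ for the discs of the first case, and (\ref{weight}) for the others, we get
$$\sum_js_j\lambda_j^{-5}\leq CR.$$
By (\ref{lam}) and $3K/t\geq1$, it follows that
$$\sum_j s_j(t/\tau_j)^5\leq CR,\qquad\sum_j(s_j+h_j)\leq CR(3K/t)^7.$$
Finally, going back and forth along $\Gamma_0$, with a vertical excursion to each $x_j$, we find $\cL(\{x_j\})\leq6R+2\sum h_j$. This proves (\ref{goal}) with $y_j=x_j$. $\Box$

{\sl Proof of Proposition 3.} Choose $\beta_0\geq7$ such that $C_0(1+\eps/2)^{5-\beta_0}\leq1/2$. We claim that for all $z$ and $R$, with $t=\alpha(z,R)$,
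\begin{equation}\label{ind}
\cL(\cS\cap D(z,\eps R))\leq2C_0R(3K/t)^{\beta_0}.
\end{equation}
We argue by induction on the least integer $l\geq0$ such that $(1+\eps/2)^lt>3K$. If $l=0$, the left-hand side is zero by Property 2. If $l>0$, Lemma 1 applies, and the induction hypothesis holds for each $(z_j,R_j)$. By (\ref{join}) the left-hand side is at most
$$C_0R(3K/t)^7+2C_0(3K/t)^{\beta_0}\sum_jR_j(t/t_j)^{\beta_0}.$$
The last sum is at most $(1+\eps/2)^{5-\beta_0}C_0R\leq R/2$, which proves (\ref{ind}). By (\ref{size}), $\cS\subset D(0,K)$. Taking $z=0$ and $R=K/\eps$, and using $t\geq2$, we get $\cL(\cS)\leq2C_0\eps^{-1}K(3K/2)^{\beta_0}$. As $K\geq2$, this is at most $K^\beta$ for an absolute constant $\beta>0$. $\Box$

{\sl Proof of Theorem 2.} Let $L=\log(27N/k)>3$ and $K=8L^2\leq L^4$. By Proposition 1, fewer than $k$ bodies are outside $\cS$. By Proposition 3, the others lie on a closed polygon of length at most $K^\beta$. If $\cS$ has at least two points, we order them cyclically along this polygon. When $x_j$ follows $x_i$, we have $m_i/r_{ij}^3\leq a_j\leq K$. Therefore
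$$\sum_{x_i\in\cS}m_i^{1/3}\leq K^{1/3}K^\beta\leq L^\gamma,\qquad\gamma=4\beta+2.$$
This is also true if $\cS$ has only one point. As $\cS$ has at least $N-k+1$ points, the left-hand side is at least $m_k^{1/3}+\cdots+m_N^{1/3}$. $\Box$

{\sl Proof of the Corollary.} Apply Theorem 2 with $\lceil k/2\rceil$ instead of $k$. The sum has at least $k/2$ terms greater than or equal to $m_k^{1/3}$, which gives the bound on $m_k$. In particular $m_{\lceil N/2\rceil}\leq CM/N^3$ for an absolute constant $C$. Under the first condition, $M-m_1\leq Nm_2\leq cCM$. Under the second one, Theorem 2 with $k=1$ gives
$$M-m_1\leq m_2^{2/3}\sum_i m_i^{1/3}\leq c^{2/3}M.$$
In both cases $M-m_1\leq M/11$ if $c$ is small enough. $\Box$

\bigskip
\centerline{\bf 4. The limiting configurations}

We fix $\Lambda\geq1$ and consider the central configurations such that
\begin{equation}\label{low}
\langle Aw,w\rangle\geq(1-\Lambda)\langle w,w\rangle\quad\hbox{for all }w.
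\end{equation}
We will find their limit when $m_1\to0$. For absolute minima, such limits are obtained by comparing values of the potential (see [Lin]). Here we have no information on these values, and we must show that the continuous equilibrium is unique.

We first test (\ref{low}) on transverse waves. We set
$$q(s)=\frac1{2\pi}\int_0^{2\pi}\sin^2\theta\,\bigl(1-\cos(s\cos\theta)\bigr)\,d\theta,\qquad k_\ell(x)=\frac{\ell\,q(|x|/\ell)}{|x|^3}.$$
The function $q$ is positive for $s>0$, equivalent to $s^2/16$ at zero, and tends to $1/2$ at infinity. So $C_2^{-1}\min(s^2,1)\leq q(s)\leq\min(s^2,1)$ for some $C_2\geq1$. In particular $k_\ell(x)=\ell^{-2}k_1(x/\ell)$ is integrable on $\R^2$.

{\bf Lemma 2.} Let $E(\ell)=\sum_{i\neq j}m_im_jk_\ell(x_i-x_j)$. Under (\ref{low}), the function $E(\ell)+\Lambda\ell$ is nondecreasing. There is a constant $C_\Lambda$, depending only on $\Lambda$, such that $I\leq C_\Lambda$ and
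\begin{equation}\label{short}
\sum_{0<r_{ij}\leq\ell}\frac{m_im_j}{r_{ij}}\leq C_\Lambda\ell\qquad\hbox{for }0<\ell\leq1.
\end{equation}

{\sl Proof.} Let $(e,e')$ be an orthonormal basis of $\R^2$, and let $\theta_{ij}$ be the angle between $e$ and $e_{ij}$. We add the inequalities (\ref{low}) for $w_i=\cos(e\cdot x_i/\ell)\,e'$ and for $w_i=\sin(e\cdot x_i/\ell)\,e'$. By (\ref{hess}),
$$\sum_{i\neq j}\frac{m_im_j}{r_{ij}^3}(1-3\sin^2\theta_{ij})\Bigl(1-\cos\frac{r_{ij}\cos\theta_{ij}}\ell\Bigr)\leq\Lambda.$$
An integration by parts gives
$$sq'(s)=\frac1{2\pi}\int_0^{2\pi}(1-2\sin^2\theta)\bigl(1-\cos(s\cos\theta)\bigr)\,d\theta.$$
So the average of our inequality over the directions $e$ is
$$\sum_{i\neq j}\frac{m_im_j}{r_{ij}^3}\bigl(sq'(s)-q(s)\bigr)\Big|_{s=r_{ij}/\ell}\leq\Lambda,$$
that is, $-E'(\ell)\leq\Lambda$. Now $E(1)\leq2U$. For $\ell\leq1$, the sum in (\ref{short}), taken over ordered pairs, is thus at most $C_2\ell E(\ell)\leq C_2\ell(2U+\Lambda)$. It follows that $2U\leq1/\ell+C_2\ell(2U+\Lambda)$. Choosing $\ell=1/(2C_2)$ we get $I=U\leq2C_2+\Lambda/2$, and (\ref{short}) follows. $\Box$

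We recall some classical facts (see [DPV], [Ste]). The space $H^{1/2}(\R^d)$ consists of the $f\in L^2$ such that $\cE_d(f,f)<\infty$, where
$$\cE_d(f_1,f_2)=\iint\frac{(f_1(x)-f_1(y))(f_2(x)-f_2(y))}{|x-y|^{d+1}}\,dx\,dy.$$
This form is a positive multiple of $\langle\sD f_1,f_2\rangle$, where $\sD$ is the Fourier multiplier $|\xi|$ and the bracket now denotes the duality between $H^{-1/2}$ and $H^{1/2}$. The space $H^{1/2}(\R^2)$ is contained in $L^4$, and it is the space of traces of the $H^1$ functions on the half-space $\R^3_+$. For $\sigma\in L^2(\R^2)$ the limit
$$g_\sigma(x)=\lim_{\delta\to0}\int_{|x-y|>\delta}\frac{x-y}{|x-y|^3}\,\sigma(y)\,dy$$
exists in $L^2$ and is given by the Fourier multiplier $-2\pi i\xi/|\xi|$. So $\sD g_\sigma=-2\pi\nabla\sigma$, and $g_\sigma\in H^{1/2}$ if $\sigma\in H^{1/2}$.

We call {\sl continuous equilibrium} a probability density $\sigma\in H^{1/2}(\R^2)$ such that $g_\sigma(x)=x$ almost everywhere on $\{\sigma>0\}$. A classical example (see [BiT]) is the Maclaurin disc
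$$\sigma_*(x)=\frac{3}{2\pi R_*^3}\sqrt{(R_*^2-|x|^2)_+},\qquad R_*^3=\frac{3\pi}4,$$
whose potential is $R_*^2-|x|^2/2$ for $|x|\leq R_*$. It belongs to $H^{1/2}$ because it is the projection of a homogeneous ball, whose Fourier transform is $O(|\xi|^{-2})$.

{\bf Proposition 4.} Consider a sequence of central configurations satisfying (\ref{low}), with $m_1\to0$. Along a subsequence, the measures $\sum m_i\delta_{x_i}$ converge weakly to a continuous equilibrium.

{\sl Proof.} As $I$ is bounded, a subsequence converges weakly to a probability measure $\nu$. As $\sum m_i^2\to0$, the measures $\sum_{i\neq j}m_im_j\delta_{(x_i,x_j)}$ converge to $\nu\otimes\nu$. By (\ref{short}) and lower semicontinuity,
\begin{equation}\label{short2}
\iint_{|x-y|<\ell}\frac{d\nu(x)\,d\nu(y)}{|x-y|}\leq C_\Lambda\ell\qquad\hbox{for }\ell\leq1.
\end{equation}
Thus $\nu\otimes\nu\{|x-y|<\ell\}\leq C_\Lambda\ell^2$. The convolutions of $\nu$ with the uniform probability on $D(0,\ell/2)$ are then bounded in $L^2$, so $\nu$ has a density $\sigma\in L^2$. By (\ref{short}) and (\ref{short2}), we also have
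\begin{equation}\label{lim}
\sum_{i\neq j}m_im_jf(x_i,x_j)\to\iint f(x,y)\sigma(x)\sigma(y)\,dx\,dy
\end{equation}
whenever $f$ is continuous outside the diagonal and $|x-y|f(x,y)$ is bounded.

We apply (\ref{lim}) to $k_\ell(x-y)$. By Lemma 2, $\int\sigma\,(k_\ell*\sigma)+\Lambda\ell$ is nondecreasing in $\ell$. Its limit at $\ell=0$ is $\int k_1\int\sigma^2$. Hence
$$\frac12\iint(\sigma(x)-\sigma(y))^2k_\ell(x-y)\,dx\,dy=\int k_1\int\sigma^2-\int\sigma\,(k_\ell*\sigma)\leq\Lambda\ell.$$
We divide by $\ell$ and let $\ell\to0$. Fatou's lemma gives $\cE_2(\sigma,\sigma)\leq4\Lambda$, so $\sigma\in H^{1/2}$.

Let $w$ be a smooth vector field with compact support. By (\ref{cc}),
$$\sum_im_ix_i\cdot w(x_i)=\frac12\sum_{i\neq j}m_im_j\frac{(x_i-x_j)\cdot(w(x_i)-w(x_j))}{r_{ij}^3}.$$
By (\ref{lim}) and the definition of $g_\sigma$, the limit of this identity is $\int\sigma\,x\cdot w=\int\sigma\,g_\sigma\cdot w$. $\Box$

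{\bf Lemma 3.} If two real functions $f_1,f_2\in H^{1/2}(\R^2)$ satisfy $f_1f_2=0$ almost everywhere, then $\langle\partial_jf_1,f_2\rangle=0$ for $j=1,2$.

{\sl Proof.} Passing to the positive and negative parts, we may assume $f_1,f_2\geq0$. If $F_1,F_2\in H^1(\R^3_+)$ have traces $f_1,f_2$, then
$$\langle\partial_jf_1,f_2\rangle=\int_{\R^3_+}(\partial_3F_1\,\partial_jF_2-\partial_jF_1\,\partial_3F_2).$$
This is an integration by parts for smooth functions, and it extends by density. Choose $F\in H^1(\R^3_+)$ with trace $f_1-f_2$, and take for $F_1$ and $F_2$ its positive and negative parts. At almost every point one of the two gradients vanishes. $\Box$

{\bf Proposition 5.} The Maclaurin disc is the only continuous equilibrium. It satisfies $g_{\sigma_*}(x)\neq x$ for $|x|>R_*$.

{\sl Proof.} Let $\sigma$ be a continuous equilibrium, $g=g_\sigma$ and $\Sigma=\{\sigma>0\}$. We first prove that $\sigma$ is radial. Let $x^\perp$ be the vector $x$ rotated by $\pi/2$, and consider the torque $v=x^\perp\cdot g$. It vanishes on $\Sigma$. The field $\sigma x^\perp=\sigma g^\perp$ is in $L^2$, since $\sigma$ and $g$ are in $L^4$. From the identity $x^\perp\cdot(x-y)=y^\perp\cdot(x-y)$ we get
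$$v(x)=\lim_{\delta\to0}\int_{|x-y|>\delta}\frac{(x-y)\cdot y^\perp\sigma(y)}{|x-y|^3}\,dy.$$
Thus $v\in L^2$ and $\sD v=-2\pi\operatorname{div}(\sigma x^\perp)=-2\pi\,x^\perp\cdot\nabla\sigma$.

Let $\chi(x)=\chi_1(x/R)$, where $\chi_1$ is real, smooth, compactly supported and equal to 1 near the origin. Then $\chi v\in H^{1/2}$. The commutator $[\sD,\chi]$ has norm $O(1/R)$ on $L^2$, as one sees on the Fourier side from $\bigl||\xi|-|\xi'|\bigr|\leq|\xi-\xi'|$ and Young's inequality. In the identity
$$\langle\sD(\chi v),\chi v\rangle=-2\pi\langle\nabla\sigma,\chi^2v\,x^\perp\rangle+\langle[\sD,\chi]v,\chi v\rangle,$$
the first term on the right is zero by Lemma 3. Letting $R\to\infty$ we get $\int|\xi|\,|\hat v|^2d\xi=0$. So $v=0$, and $x^\perp\cdot\nabla\sigma=0$. The density is radial, and $g(x)=u(|x|)\,x$ for some function $u$ equal to 1 on $\Sigma$.

We now prove that $\Sigma$ is a disc. A function $f$ of the radius may be regarded as a radial function on $\R^4$. Let $\tilde f$ be its unitary Fourier transform in $\R^4$. According to Bochner's relation ([StW], Chapter IV, Theorem 3.10), the unitary Fourier transform of the planar field $f(|x|)\,x$ is $-i\tilde f(|\xi|)\,\xi$. Consequently this field is in $H^{1/2}(\R^2)$ if and only if $f\in H^{1/2}(\R^4)$. In particular $u\in H^{1/2}(\R^4)$, and for every radial $f\in H^{1/2}(\R^4)$,
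\begin{equation}\label{four}
\cE_4(u,f)=C\langle\sD g,fx\rangle=-2\pi C\langle\nabla\sigma,fx\rangle,
\end{equation}
where $C$ is a positive constant. By Lemma 3 this is zero if $f$ vanishes on $\Sigma$. So $u$ is the unique minimizer of the quadratic form $\cE_4$ among the radial functions of $H^{1/2}(\R^4)$ which are equal to 1 on $\Sigma$.

Let $f\geq0$ be smooth with compact support in $]0,\infty[$, and let $\tau\geq0$. The function $\min(u+\tau f,1)$ is a competitor, and truncation does not increase $\cE_4$. With $\tau=0$, uniqueness gives $u\leq1$. With $\tau>0$ we get $\cE_4(u+\tau f,u+\tau f)\geq\cE_4(u,u)$, and so $\cE_4(u,f)\geq0$. By (\ref{four}), $\sigma$ is a nonincreasing function of the radius. So $\Sigma$ is a centered disc up to a null set, and its radius is finite because $g\in L^2$.

The function $\Phi=\sigma*|x|^{-1}+|x|^2/2$ is continuous, as $\sigma\in L^1\cap L^4$, and its gradient is $(1-u)x$. It is therefore constant on $\Sigma$ and radially nondecreasing outside. Hence $\int\Phi\,(\sigma-\sigma_*)\leq0$. All this applies as well to $\sigma_*$ and to the corresponding function $\Phi_*$, so $\int\Phi_*\,(\sigma_*-\sigma)\leq0$. Adding these inequalities, we find
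$$\iint\frac{(\sigma-\sigma_*)(x)\,(\sigma-\sigma_*)(y)}{|x-y|}\,dx\,dy\leq0.$$
The kernel has a positive Fourier transform, so $\sigma=\sigma_*$.

Finally, for $r=|x|>R_*$ we have $\Delta\Phi_*=2+\sigma_**|x|^{-3}>0$. So $r\Phi_*'(r)$ is strictly increasing on $]R_*,\infty[$. Being nonnegative there, it is positive, which means that $g_{\sigma_*}(x)\neq x$. $\Box$

{\sl Proof of Theorem 3.} Each of the two hypotheses implies (\ref{low}). At a local minimum, $A$ is nonnegative on the tangent space of the level set of $I$, and the normal vector $(x_1,\dots,x_N)$ is an eigenvector with eigenvalue 3. So we may take $\Lambda=1$. If the frequencies are at most $\Omega$, the Hermitian operator $s^2-2isJ+A$ is invertible for every real $s>\Omega$. It is positive definite for large $s$, hence nonnegative for $s=\Omega$. Since $\langle Jw,w\rangle=0$ for real $w$, we may take $\Lambda=1+\Omega^2$.

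If the theorem were false, there would thus be a sequence of stable relative equilibria satisfying (\ref{low}) with a fixed $\Lambda$, and with $m_1\to0$. By Propositions 4 and 5 we may assume that the mass distributions converge to $\sigma_*$. By Proposition 1 with $k=N$, each configuration contains a body $x_i$ such that $a_i\leq K=8\log^227$. By (\ref{size}) we may assume that this body tends to a point $p$. Its own mass tends to zero, so lower semicontinuity gives
$$\int\frac{\sigma_*(y)}{|p-y|^3}\,dy\leq K.$$
This integral diverges if $|p|<R_*$. It also diverges if $|p|=R_*$, because $\sigma_*(y)$ is then of order $|y-p|^{1/2}$ in a sector with vertex $p$. So $|p|>R_*$.

The bodies within a distance $\delta$ of $x_i$ contribute at most $K\delta$ to the right-hand side of (\ref{cc}). We may therefore pass to the limit in the $i$-th equation, which gives $p=g_{\sigma_*}(p)$. This contradicts Proposition 5. $\Box$

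\bigskip

\centerline{\bf References}

[ACS] A. Albouy, H.E. Cabral, A.A. Santos, {\sl Some problems on the classical $n$-body problem}, Celestial Mechanics and Dynamical Astronomy 113 (2012) pp.\ 369--375

[AlF] A. Albouy, Y. Fu, {\sl Relative equilibria of four identical satellites}, Proc.\ R.\ Soc.\ A 465 (2009) pp.\ 2633--2645

[BiJ] C.J. Bishop, P.W. Jones, {\sl Harmonic measure, $L^2$ estimates and the Schwarzian derivative}, J.\ Anal.\ Math.\ 62 (1994) pp.\ 77--113

[BiT] J. Binney, S. Tremaine, {\sl Galactic Dynamics}, second edition, Princeton University Press (2008)

[CLN] J. Casasayas, J. Llibre, A. Nunes, {\sl Central configurations of the planar $1+n$ body problem}, Celestial Mechanics and Dynamical Astronomy 60 (1994) pp.\ 273--288

[DaS] G. David, S. Semmes, {\sl Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque 193 (1991)

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, {\sl Hitchhiker's guide to the fractional Sobolev spaces}, Bull.\ Sci.\ Math.\ 136 (2012) pp.\ 521--573

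[Gas] G. Gascheau, {\sl Examen d'une classe d'\'equations diff\'erentielles et application \`a un cas particulier du probl\`eme des trois corps}, C.\ R.\ Acad.\ Sci.\ Paris 16 (1843) pp.\ 393--394

[HuS] X. Hu, S. Sun, {\sl Stability of relative equilibria and Morse index of central configurations}, C.\ R.\ Acad.\ Sci.\ Paris, Ser.\ I 347 (2009) pp.\ 1309--1312

[HuW] X. Hu, L. Wu, {\sl Moeckel's stability conjectures for circular relative equilibria and regimes of elliptic instability in the planar four-body problem}, preprint, arXiv:2612.05960 (2026)

[Jon] P.W. Jones, {\sl Rectifiable sets and the traveling salesman problem}, Invent.\ Math.\ 102 (1990) pp.\ 1--15

[Kah] W. Kahan, {\sl Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\leq\|Z+Z^*\|(\log_2n+0.038)$}, Proc.\ Amer.\ Math.\ Soc.\ 39 (1973) pp.\ 235--241

[Lin] P.W. Lindstrom, {\sl Limiting mass distributions of minimal potential central configurations}, Contemporary Mathematics 198 (1996) pp.\ 109--129

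[Max] J.C. Maxwell, {\sl On the Stability of the Motion of Saturn's Rings}, Macmillan (1859)

[Moe] R. Moeckel, {\sl Linear stability of relative equilibria with a dominant mass}, Journal of Dynamics and Differential Equations 6 (1994) pp.\ 37--51

[Rob] G.E. Roberts, {\sl Spectral instability of relative equilibria in the planar $n$-body problem}, Nonlinearity 12 (1999) pp.\ 757--769

[Rob2] G.E. Roberts, {\sl Linear stability in the $1+n$-gon relative equilibrium}, Hamiltonian Systems and Celestial Mechanics (HAMSYS-98), World Scientific (2000) pp.\ 303--330

[SaY] H. Salo, C.F. Yoder, {\sl The dynamics of coorbital satellite systems}, Astronomy and Astrophysics 205 (1988) pp.\ 309--327

[Sim] B. Simon, {\sl Trace Ideals and Their Applications}, second edition, American Mathematical Society (2005)

[Ste] E.M. Stein, {\sl Singular Integrals and Differentiability Properties of Functions}, Princeton University Press (1970)

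[StW] E.M. Stein, G. Weiss, {\sl Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press (1971)

[Too] A. Toomre, {\sl On the gravitational stability of a disk of stars}, Astrophysical Journal 139 (1964) pp.\ 1217--1238

\end{document}
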